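\documentclass[letterpaper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\renewcommand{\qed}{$\blacksquare$}
\newcommand{\dia}{$\diamond$}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\R^n}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tb}{\tilde{b}_*}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title{Fewnomial Hypersurface Bounds Below Khovanskii's Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $g(y):=\sum_{j=1}^{n+k}c_je^{a_j\cdot y}$, where $k\geq 3$, the $c_j$ are
real, and the $a_j$ affinely span $\Rn$. We prove, with no genericity or
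smoothness assumption, that the sum of the Betti numbers of the real zero set
of $g$ is at most $2^{k^2/3+O(k^{3/2})}n^{k-2}$. Earlier bounds, even for the
number of connected components, had $k^2/2$ in place of $k^2/3$. We obtain the
same improvement for the number of roots of a fewnomial system. We also show
that the power $n^{k-2}$ is optimal, and that for connected components alone it
cannot be lowered below $n^{k-3}$.
\end{abstract}

\maketitle

\section{Introduction}
Khovanskii's fewnomial theory \cite{kho} bounds the topology of a real
hypersurface in terms of the number of monomials in its equation, whatever the
degree. The general bounds of this theory all contain a power of $2$ with a
quadratic exponent, because a degree doubles each time Rolle's Theorem is
applied. We show that three applications of Rolle's Theorem can be had for the
price of two doublings. We work with real exponential sums, which cover
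polynomials on the positive orthant through the substitution $x_i=e^{y_i}$.

\begin{dfn}
An {\em $n$-variate $(n+k)$-sum} is a function
$g(y)=\sum_{j=1}^{n+k}c_je^{a_j\cdot y}$ with nonzero real $c_j$ and distinct
$a_j\in\Rn$. It is {\em honest} if its {\em spectrum} $\{a_1,\ldots,a_{n+k}\}$
affinely spans $\Rn$. Its zero set in $\Rn$ is $Z_\R(g)$. We write $b_*$ and
$\tb$ for the total dimension of homology and of reduced homology, over any
fixed field. Finally, $\cR(n,d)$ is the largest possible number of
non-degenerate roots in $\Rn$ of a system of $n$ real exponential sums with at
most $n+d+1$ distinct exponent vectors in all. \dia
\end{dfn}

\noindent
In particular, $Z_\R(g)$ has at most $b_*(Z_\R(g))$ connected components. The
$O$-constants in the next two theorems are absolute.

\begin{thm}\label{thm:big}
If $k\geq 3$ then every honest $n$-variate $(n+k)$-sum $g$ satisfies
\[ b_*(Z_\R(g))\ \leq\ 1+2\cR(n,k-2)\ \leq\ 2^{k^2/3+O(k^{3/2})}\,n^{k-2}. \]
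\end{thm}

\begin{thm}\label{thm:sys}
For all $n,d\geq 1$ we have $\cR(n,d)\leq 2^{d^2/3+O(d^{3/2})}\,n^d$.
\end{thm}

\noindent
Both are proved in Section \ref{sec:upper}. Forsg\aa rd, Nisse, and Rojas
\cite{fnr} stated the bound $\binom{n+k}{2}+2^{\binom{k-2}{2}}(n+2)^{k-2}$ on
the number of connected components, for generic coefficients. Bihan, Humbert,
and Tavenas \cite{bht} pointed out a gap in that proof and established the
bound $8\cdot 2^{\binom{k-2}{2}}(n+1)^{k-2}$ for smooth hypersurfaces, along
with a refinement of the constant $8$. For the sum of the Betti numbers, the
best earlier bound we know \cite{bs09} is exponential in $n$.

For systems, Bihan and Sottile \cite{bs07} proved
$\cR(n,d)<\frac{e^2+3}{4}2^{\binom d2}n^d$. Wang and Wang \cite[Cor.\ 1.3]{ww}
recently obtained $\cR(n,d)\leq\frac32 2^{\binom d2}n^d$ for $n\geq 2$, from a
finer count in which the degrees still double at each step. To our knowledge,
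Theorem \ref{thm:sys} is the first bound to lower the coefficient $1/2$ of
$d^2$. Our $O$-constants are large, so for small $k$ one should combine the
first inequality of Theorem \ref{thm:big} with \cite{ww}. For $n\geq2$ this
gives $b_*(Z_\R(g))\leq 1+3\cdot2^{\binom{k-2}{2}}n^{k-2}$.

Our last theorem, proved in Section \ref{sec:lower}, concerns the power of $n$.

\begin{thm}\label{thm:low}
(a) For all $n\geq1$ and $k\geq 3$ there is an honest $n$-variate $(n+k)$-sum
$g$ with
$b_*(Z_\R(g))\geq\frac12\left\lfloor\frac{n+k-1}{2k-4}\right\rfloor^{k-2}$.

\noindent
(b) For all $k\geq 4$ and $n\geq 2k^2$ there is an honest $n$-variate
$(n+k)$-sum $g$, with just two negative coefficients, such that $Z_\R(g)$ has
at least $\left\lfloor\frac12\lfloor n/k^2\rfloor^{k-3}\right\rfloor$ connected
components.
\end{thm}

\noindent
So for each fixed $k\geq3$ the maximum of $b_*(Z_\R(g))$ has order exactly
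$n^{k-2}$. The corresponding fact for systems is in \cite{brs}; see also
\cite{bihan,ww}. Deng, Rojas, and Russell \cite{drr} showed that there are at
most $3$ connected components when $k=3$, and left the case $k=4$ open. By Part
(b), no bound independent of $n$ exists for any $k\geq4$.

\begin{rem}
We leave two questions open. For fixed $k\geq 4$, we place the maximal number
of connected components between the orders $n^{k-3}$ and $n^{k-2}$. We expect
the former to be correct but have not proved this. We also do not know whether
any quadratic exponent is needed in Theorems \ref{thm:big} and \ref{thm:sys}.
\dia
\end{rem}

\section{Background}\label{sec:back}
We use three classical tools. The first follows from the triangulability of
semi-analytic sets \cite{loj} and the Mayer--Vietoris sequence.

\begin{prop}\label{prop:mv}
Let $g$ be real analytic on $\Rn$ with non-empty zero set $Z$. Then
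$\{g\leq0\}$ is a retract of an open neighborhood, and
$b_*(Z)=1+\tb(\{g\leq 0\})+\tb(\{g\geq0\})$. \qed
\end{prop}

\noindent
The second is Morse Theory under the Palais--Smale condition, applied to the
complete metric $|dy|^2/(1+|y|^2)$.

\begin{thm}\label{thm:morse}\cite{palais}
Let $f:\Rn\to\R$ be smooth and $-\infty<u<u'\leq\infty$. Suppose the critical
points of $f$ in $\{u\leq f\leq u'\}$ are non-degenerate, with values in
$(u,u')$. Suppose also that $|y|\,|\nabla f(y)|$ has a positive lower bound on
$\{u\leq f\leq u'\}$ outside some compact set. Then
$\dim H_*(\{f\leq u'\},\{f\leq u\})$ is at most the number of these critical
points, with equality if they all have the same value. \qed
\end{thm}

\noindent
The third is Rolle's Theorem, in the form used in \cite{kho,bs07}.

\begin{prop}\label{prop:rolle}
The number of zeroes of a smooth function on a $1$-manifold $C$ is at most the
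number of its critical points plus the number of non-compact components of $C$.
\qed
\end{prop}

We will describe critical points by Lagrange multipliers instead of Jacobian
determinants. This creates exponentially many new variables, and we use weights
to keep B\'ezout's bound under control. Fix $N\geq1$. For $x\in\R^s$ with
$s\geq N$, put
\[ \be(x):=(e^{x_1},\ldots,e^{x_N},x_{N+1},\ldots,x_s). \]
Until the end of Section \ref{sub:sys}, {\em polynomial} means real polynomial
in $\be(x)$.

\begin{dfn}\label{dfn:sys}
{\em Weights} are real numbers $w_1=\cdots=w_N=0$ and $w_{N+1},\ldots,w_s>0$.
We compute degrees by giving $e^{x_i}$ degree $1$ for $i\leq N$, and $x_i$
degree $w_i$ for $i>N$. For $0\leq j\leq N$, a {\em system of level $j$}
consists of weights, positive reals $m_i\geq w_i$, and a map
$F=(F_1,\ldots,F_s):\R^s\to\R^s$ such that
\begin{itemize}
\item for $i>j$, $F_i$ is a polynomial of degree at most $m_i$;
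\item for $i\leq j$, $F_i$ is such a polynomial plus a linear form in
$x_1,\ldots,x_N$.
\end{itemize}
The system has {\em type $(K,W)$} if $\sum_i(m_i-w_i)\leq K$ and
$\max_im_i\leq W$. Let $\#F$ be its number of non-degenerate real zeroes, and
set
\[ \beta(F):=\prod_{i>j}m_i\Big/\prod_{i>N}w_i,\qquad
\nu_j(K,W):=\sup\frac{\#F}{\beta(F)}. \]
The supremum is over all systems of level $j$ and type $(K,W)$, with $s$
arbitrary. For $j\geq1$ we also set $C(F):=\{F_i=0\text{ for all }i\neq j\}$,
and call this curve {\em regular} if $0$ is a regular value of
$(F_i)_{i\neq j}$. \dia
\end{dfn}

\noindent
Note that $\nu_j$ is non-decreasing in $K$ and $W$, and that each
$\partial F_i/\partial x_l$ is a polynomial of degree at most $m_i-w_l$.
Also, any finite set of non-degenerate zeroes survives a small perturbation. So
to bound $\#F$ it is enough to prove the bound for some sequence of
perturbations whose coefficients tend to those of $F$.

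\begin{ex}\label{ex:start}
Take a system as in the definition of $\cR(n,d)$, having a non-degenerate root,
and let $N:=n+d$. After division by one exponential, it consists of $n$ affine
equations in $e^{\alpha_1\cdot y},\ldots,e^{\alpha_N\cdot y}$, where the
$\alpha_i$ span $\Rn$. The substitution $x_i=\alpha_i\cdot y$ identifies $\Rn$
with a subspace of $\R^N$ cut out by $d$ independent linear forms. These forms
and the $n$ equations make up a system of level $d$ with all $m_i=1$. Hence
$\cR(n,d)\leq\nu_d(N,N)$. \dia
\end{ex}

\begin{lemma}\label{lem:bez}
We have $\nu_0(K,W)\leq1$ for all $K$ and $W$.
\end{lemma}

\noindent{\bf Proof:} A system of level $0$ is an ordinary polynomial system in
the coordinates of $\be(x)$. Let $u_1,\ldots,u_s>0$ be the degrees of these
coordinates. We claim $\#F\leq\prod\deg F_i/\prod u_i$. The right-hand side is
continuous in $(u_1,\ldots,u_s)$ and invariant under scaling, so we may assume
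the $u_i$ are integers. Replace the $i$th coordinate by $t_i^{u_i}$ plus a
generic constant. Each zero in a given finite set of non-degenerate zeroes then
yields $\prod u_i$ non-degenerate complex zeroes, and B\'ezout's Theorem proves
the claim. \qed

\section{Lagrange Multipliers, Morse Theory, and the Proofs of Theorems
\ref{thm:big} and \ref{thm:sys}}\label{sec:upper}
We first estimate the two terms in Proposition \ref{prop:rolle}. Counting
non-compact components requires no doubling of $K$.

\begin{lemma}\label{lem:ends}
Let $F$ have level $j\geq1$ and type $(K,W)$, with $W\geq N$ and $C(F)$
regular. Let $\theta$ be a polynomial of degree at most $W$. Then
$C(F)\cap\{\theta\neq0\}$ has at most $3W\beta(F)\,\nu_{j-1}(K+W,W)$
non-compact components.
\end{lemma}

\noindent{\bf Proof:} Take $r<\infty$ such components and cut each at a point,
obtaining $2r$ half-open arcs. None of these lies in a compact subset of
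$C(F)\cap\{\theta\neq0\}$. So on each arc either $\be(x)$ is unbounded, or
$e^{x_1+\cdots+x_N}$ has infimum $0$, or $|\theta|$ has infimum $0$. A generic
linear form $\alpha$ in $\be(x)$ is unbounded on every arc of the first kind.
Hence, for all small $\eps>0$, the interior of each arc contains a solution of
one of the five equations
\[ \alpha=\pm1/\eps,\qquad e^{x_1+\cdots+x_N}=\eps,\qquad\theta=\pm\eps. \]
By Sard's Theorem we can choose $\eps$ so that all their solutions on $C(F)$
are non-degenerate. Replacing $F_j$ by any one of these equations, and $m_j$ by
$W$, gives a system of level $j-1$ and type $(K+W,W)$ with $\beta=W\beta(F)$.
Thus $2r\leq5W\beta(F)\nu_{j-1}(K+W,W)$. \qed

\begin{dfn}\label{dfn:star}
Let $F$ have level $j\geq1$ and type $(K,W)$, let $\omega>0$, and put
$\Omega:=W+\omega$. For each $i\neq j$ introduce a variable $\lambda_i$ of
weight $\Omega-m_i$, and let
\[ \Phi(x,\lambda):=F_j(x)+\sum_{i\neq j}\lambda_iF_i(x). \]
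The {\em Lagrange system} $F^*$ is $\nabla\Phi$, with its entries ordered as
follows (here $i\neq j$):
\[ \begin{array}{c|ccc}
\text{position of} & x_i & x_j & \lambda_i\\ \hline
\text{entry} & \partial\Phi/\partial\lambda_i=F_i & \partial\Phi/\partial x_j &
\partial\Phi/\partial x_i\\
\text{degree bound} & m_i & \Omega & \Omega-w_i
\end{array}\qquad\diamond \]
\end{dfn}

\noindent
Then $F^*$ has level $j-1$. Since
$(\Omega-w_i)/(\Omega-m_i)\leq1+(m_i-w_i)/\omega$, we see that
\begin{equation}\label{eq:star}
F^*\text{ has type }(2K+\Omega,\Omega),\qquad
\beta(F^*)\leq\Omega e^{K/\omega}\beta(F).
\end{equation}
The table, and hence (\ref{eq:star}), remains valid if we add to $F_j$ any
polynomial of degree at most $W$. When $C(F)$ is regular, the zeroes of $F^*$
correspond bijectively to the critical points of $F_j$ on $C(F)$, and
non-degenerate zeroes correspond to non-degenerate critical points.

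Now suppose $W\geq N$. By Sard's Theorem, adding small constants to the $F_i$
makes $C(F)$ regular. Since $\be$ is an embedding, adding a small generic
linear form in $\be(x)$ to $F_j$ then makes $F_j$ a Morse function on $C(F)$.
For the perturbed system, Proposition \ref{prop:rolle} and Lemma \ref{lem:ends}
(with $\theta=1$) give
\begin{equation}\label{eq:rolle}
\#F\leq\#F^*+3W\beta(F)\,\nu_{j-1}(K+W,W).
\end{equation}
Together with (\ref{eq:star}) this yields
\begin{equation}\label{eq:one}
\nu_j(K,W)\leq4(W+\omega)e^{K/\omega}\,\nu_{j-1}(2K+W+\omega,\,W+\omega).
\end{equation}

Inequality (\ref{eq:one}) is the usual doubling, and three applications of it
multiply $K$ by $8$. However, $F^*$ is a gradient, so its Jacobian matrix is
symmetric. As a result, the degeneracy of $F^{**}$ is detected by a cubic form
of small degree, and no third set of multipliers is needed. The cubic form is
the classical one that distinguishes folds from cusps. Kernel vectors of the
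first Jacobian are also used, in a different way, in \cite{ww}.

\begin{thm}\label{thm:three}
There is an absolute constant $c$ such that, for $j\geq3$ and $W\geq N$,
\[ \nu_j(K,W)\leq c\,W^3e^{18K/W}\,\nu_{j-3}(4K+13W,\,4W). \]
\end{thm}

\noindent{\bf Proof:} We use $\omega:=W/6$ in every Lagrange system. Let $F$
have level $j$ and type $(K,6\omega)$, and put
\[ M:=\omega^3e^{3K/\omega}\beta(F)\,\nu_{j-3}(4K+78\omega,24\omega). \]
We must show $\#F=O(M)$.

\pf{First Step:} Perturb $F$ so that (\ref{eq:rolle}) holds, and let $G:=F^*$.
Apply (\ref{eq:one}) twice to the last term of (\ref{eq:rolle}). The types that
occur are
\[ (K+6\omega,6\omega),\quad(2K+19\omega,7\omega),\quad(4K+46\omega,8\omega), \]
so $\#F\leq\#G+O(M)$. By (\ref{eq:star}), $G$ has type $(2K+7\omega,7\omega)$
and $\beta(G)\leq7\omega e^{K/\omega}\beta(F)$.

\pf{Second Step:} Write $G=\nabla\Phi$, let $p=(x,\lambda)$, and let $H=H(p)$
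be the Hessian of $\Phi$. We index vectors by the coordinates $q$ of $p$, with
standard basis vectors $e_q$. Put $\xi:=\lambda_{j-1}$ and
$\zeta:=\lambda_{j-2}$, so that $G_{j-1}=\partial_\xi\Phi$ and
$G_{j-2}=\partial_\zeta\Phi$. Let $v_q$ be the multiplier of $\partial_q\Phi$ in
$G^*$, and set $v_\xi:=1$. Then $G^*$ is the system
\[ \partial_q\Phi(p)=0\quad(q\neq\xi),\qquad H(p)v=0, \]
and $C(G^*)$ is obtained by omitting the equation $\partial_\zeta\Phi=0$.

Raise the degree bounds $m_{j-1}$ and $m_{j-2}$ of $G$ to $7\omega$. This does
not change $\beta(G)$, and $G$ now has type $(2K+21\omega,7\omega)$. We may
then perturb $\Phi$ by a linear form in $p$, and by $\eps_1\xi^2+\eps_2\xi\zeta$,
without changing these data. We do so in three stages.

First choose the linear terms in the coordinates $q\neq\xi,\zeta$ so that $0$
is a regular value of $(\partial_q\Phi)_{q\neq\xi,\zeta}$. Let $S$ be the zero
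set of this map, a surface. On $S$ the rows of $H$ indexed by $q\neq\xi,\zeta$
are independent, so the image of $H$, together with $e_\xi$ and $e_\zeta$,
spans the whole space.

Next, regard $Hv$ as a function of $p\in S$, $v$, $\eps_1$, and $\eps_2$. At a
zero, its derivatives in the $v_q$ with $q\neq\xi$ span the image of $H$,
because $Hv=0$ and $v_\xi=1$. Its derivatives in $\eps_1$ and $\eps_2$ are
$2e_\xi$ and $v_\zeta e_\xi+e_\zeta$. So $0$ is a regular value, and by
parametric transversality $C(G^*)$ is regular for almost all $(\eps_1,\eps_2)$.
Fix a small such pair.

Finally, choose the linear term in $\zeta$ so that $0$ is a regular value of
$\partial_\zeta\Phi$ on both $S$ and $C(G^*)$. Then $C(G)$ is regular and all
zeroes of $G^*$ are non-degenerate. So (\ref{eq:rolle}) holds for $G$. Applying
(\ref{eq:one}) once to its last term, we pass from type $(2K+28\omega,7\omega)$
to type $(4K+64\omega,8\omega)$ and obtain $\#G\leq\#G^*+O(M)$. By
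(\ref{eq:star}), $G^*$ has type $(4K+50\omega,8\omega)$ and
$\beta(G^*)=O(\omega^2e^{3K/\omega}\beta(F))$.

\pf{Third Step:} Let
\[ \theta(p,v):=d^3\Phi_p(v,v,v)=\sum_{q,q'}v_qv_{q'}\,\partial_q(Hv)_{q'}. \]
Each $v_q$ and each $(Hv)_{q'}$ is a polynomial of degree at most $8\omega$, so
$\theta$ is a polynomial of degree at most $24\omega$. We claim that at any
point of $C(G^*)$,
\begin{equation}\label{eq:cusp}
\text{the Jacobian of $G^*$ is invertible}\iff
\ker H=\R v\ \text{ and }\ \theta\neq0.
\end{equation}
Indeed, the kernel of this Jacobian consists of the $(\dot p,\dot v)$ with
\[ \dot v_\xi=0,\qquad H\dot p\in\R e_\xi,\qquad
d^3\Phi_p(\dot p,v,\cdot)+H\dot v=0. \]
Since $H$ is symmetric, $v\cdot H\dot p=0$, so the second condition says
$H\dot p=0$. If $\dim\ker H\geq2$ there is a nonzero solution with $\dot p=0$.
If $\ker H=\R v$, then $\dot p=0$ forces $\dot v=0$, so a nonzero solution can
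be scaled to have $\dot p=v$. Such a solution exists exactly when
$d^3\Phi_p(v,v,\cdot)$ lies in the image $v^\perp$ of $H$, that is, when
$\theta=0$. This proves (\ref{eq:cusp}).

If $\dim\ker H\geq2$ at a point of $C(G^*)$, then $C(G^*)$ contains an affine
line through that point on which $p$ is constant. As $C(G^*)$ is a
$1$-manifold, this line is a whole component, and by (\ref{eq:cusp}) it contains
no non-degenerate zero of $G^*$. On the other components, (\ref{eq:cusp}) says
that the critical points of $\partial_\zeta\Phi$ are exactly the zeroes of
$\theta$. Hence each non-degenerate zero of $G^*$ lies on a component of
$C(G^*)\cap\{\theta\neq0\}$ on which $\partial_\zeta\Phi$ has no critical point.
Such a component is non-compact and contains only one zero. Lemma
\ref{lem:ends}, with $24\omega$ in place of $W$, now gives
\[ \#G^*\leq72\omega\,\beta(G^*)\,\nu_{j-3}(4K+74\omega,24\omega)=O(M).
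\quad\blacksquare \]

\subsection{The Proof of Theorem \ref{thm:sys}}\label{sub:sys}
Let $N:=n+d$, $r:=\lfloor d/3\rfloor$, and $\eta:=d^{-1/2}$. Example
\ref{ex:start} and at most two applications of (\ref{eq:one}), with $\omega=N$,
give
\[ \cR(n,d)\leq O(N^{d-3r})\,\nu_{3r}(11N,3N). \]
Put $W_t:=3N(4+\eta)^t$ and $K_t:=13W_t/\eta$. Then $K_0\geq11N$,
$4K_t+13W_t=K_{t+1}$, and $4W_t\leq W_{t+1}$. So Theorem \ref{thm:three} and
Lemma \ref{lem:bez} give
\[ \nu_{3r}(K_0,W_0)\leq\prod_{t=0}^{r-1}c\,W_t^3e^{234/\eta}
\leq\left(27c\,e^{234/\eta}\right)^rN^{3r}(4+\eta)^{d^2/6}. \]
Now $(4+\eta)^{d^2/6}\leq2^{d^2/3}e^{\eta d^2/24}$ and $N^d\leq(d+1)^dn^d$. Each
of $r/\eta$, $\eta d^2$, and $d\log(d+1)$ is $O(d^{3/2})$, and the theorem
follows. \qed

\subsection{The Proof of Theorem \ref{thm:big}}
The second inequality follows from Theorem \ref{thm:sys}. For the first we may
assume $Z_\R(g)\neq\emptyset$, so $g$ has coefficients of both signs. By
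Proposition \ref{prop:mv} and the symmetry $g\mapsto-g$, it suffices to prove
\begin{equation}\label{eq:sub}
\tb(\{g\leq0\})\leq\cR(n,k-2)
\end{equation}
whenever $g$ is honest and has a negative coefficient, say $c_1<0$.

\pf{The Generic Case:} Put $\alpha_j:=a_j-a_1$ and
$f(y):=\sum_{j\geq2}c_je^{\alpha_j\cdot y}$, so that $\{g\leq0\}=\{f\leq|c_1|\}$.
Assume that any $n+1$ of the $a_j$ are affinely independent, that $f$ is a
Morse function, and that $|c_1|$ is a regular value of $f$. Since $\nabla f$ is
a submersion in the coefficients, Sard's Theorem shows that such $g$ are dense.
The system $\nabla f=0$ has $n+k-1$ exponent vectors, so $f$ has at most
$\cR(n,k-2)$ critical points.

Let $\Sigma(y):=\sum_{j\geq2}|c_j|e^{\alpha_j\cdot y}$. We claim that
$|\nabla f|/\Sigma$ has a positive lower bound outside a compact set. Any
sequence $y\to\infty$ has a subsequence along which $y/|y|\to u$ and
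$c_je^{\alpha_j\cdot y}/\Sigma\to\gamma_j$, with $\sum|\gamma_j|=1$. If
$\gamma_j\neq0$ then $j$ maximizes $\alpha_j\cdot u$ over $j\geq 2$. There are
at most $n$ such $j$, and the corresponding $\alpha_j$ are linearly
independent. So $\nabla f/\Sigma\to\sum\gamma_j\alpha_j\neq0$, proving the
claim.

Since $\Sigma\geq f$, Theorem \ref{thm:morse} applies between the levels
$|c_1|$ and $\infty$. We obtain
$\tb(\{g\leq0\})\leq\dim H_*(\Rn,\{f\leq|c_1|\})\leq\cR(n,k-2)$. \qed

\pf{The General Case:} Let $U$ be an open set retracting onto $\{g\leq0\}$. Take
finitely many independent reduced homology classes of $\{g\leq0\}$, represented
by cycles in a compact set $Q\subseteq\{g\leq0\}$. We will find a non-empty open
set of $(n+k)$-sums $h$, with the same coefficient signs as $g$, such that
\begin{equation}\label{eq:sand}
Q\subseteq\{h\leq0\}\subseteq U.
\end{equation}
Our classes are independent in $U$, hence in $\{h\leq0\}$. Taking $h$ as in the
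generic case then proves (\ref{eq:sub}).

The idea is to move the exponents of positive terms outward and those of
negative terms inward. After multiplying $g$ by an exponential, we may assume
that $0$ is interior to the convex hull of the spectrum. Then
$\mu(y):=\max_ja_j\cdot y$ is at least a positive multiple of $|y|$. Fix $R>0$
with $\frac32\mu<R$ on $Q$. Let $R_j\in[R,R+1]$, and let $a'_j$ be close enough
to $a_j$ that $|(a'_j-a_j)\cdot y|\leq\mu(y)/2$ for all $y$. With
$\sigma_j:=\mathrm{sign}(c_j)$, $t_j:=a'_j\cdot y-R_j$, and $0<\eps\leq1$, set
\[ h(y):=\sum_jc_je^{a_j\cdot y+\sigma_j\eps t_j},\quad\text{so that}\quad
h-g=\sum_jc_je^{a_j\cdot y}\left(e^{\sigma_j\eps t_j}-1\right). \]
The $j$th summand of $h-g$ has the sign of $t_j$. On $Q$ all $t_j$ are
negative, so $h<0$ there.

A summand with $t_j<0$ has absolute value at most
$\eps|c_j|e^{a_j\cdot y-t_j}\leq\eps|c_j|e^{R+1+\mu/2}$. On the other hand, if
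$a_j\cdot y=\mu(y)\geq2R+4$ then $t_j\geq1$, and the $j$th summand is at least
$\frac\eps2|c_j|e^\mu$. So $h>g$ outside a closed ball $B$ that does not depend
on $\eps$, the $a'_j$, or the $R_j$. On the compact set $B\setminus U$ we have
$g>0$, hence $h>0$ for small $\eps$, uniformly in the $a'_j$ and $R_j$. Fixing
such an $\eps$ gives (\ref{eq:sand}). As the $a'_j$ and $R_j$ vary, the
exponents and coefficients of $h$ cover an open set, as required. \qed

\section{Gale Duality, Chebyshev Polynomials, and the Proof of Theorem
\ref{thm:low}}\label{sec:lower}
We begin with a direct example showing that $k=4$ behaves differently from
$k=3$.

\begin{ex}
Identify $\Rn$ with $\{y\in\R^{n+1}\mid\sum y_i=1\}$, and pick distinct
$q_0,\ldots,q_n\in(0,1)$. By the Arithmetic-Geometric Inequality,
$P(y):=\prod q_i^{y_i}+\prod(1-q_i)^{y_i}$ is at most $1$ on the simplex
$\{y\geq0\}$, with equality only at the vertices. Take $\eps>0$ small, then $R$
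large, and let $g:=1-\eps+\sum_ie^{-Ry_i}-P$. This $(n+4)$-sum is positive on
the boundary of each corner $\{y\geq0,\ y_i\geq2/3\}$ and negative somewhere
inside it. So $Z_\R(g)$ has at least $n+1$ compact components. \dia
\end{ex}

Both general constructions start from a sum of terms $\ell\log|\ell|$, with
$\ell$ affine, in few variables. We pass to an exponential sum by the duality
that underlies Gale dual systems \cite{bs07} and the Horn--Kapranov
Uniformization \cite{kap}. The following observation lets us add variables
afterward.

\begin{rem}\label{rem:pad}
If $g$ is an honest $n_0$-variate $(n_0+k)$-sum and $n>n_0$, then
$g+e^{y_{n_0+1}}+\cdots+e^{y_n}$ is an honest $n$-variate $(n+k)$-sum. Its zero
set is homeomorphic to $\{g<0\}\times\R^{n-n_0-1}$. \dia
\end{rem}

\subsection{The Proof of Part (a)}
We use a product construction, as \cite{brs} does for systems. Put $d:=k-2$,
$D:=\lfloor(n+d+1)/(2d)\rfloor$, and $m:=2D$. We may assume $D^d>2$, since
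otherwise any non-empty zero set will do. Let $\rho_i:=i-1$ for
$1\leq i\leq m$. The functions
\[ f(x)=\sum_{i=1}^m\gamma_i(x-\rho_i)\log|x-\rho_i|+\text{(affine)},\qquad
\sum_i\gamma_i=0, \]
are continuous on $[0,1]$ and form a space of dimension $m+1$. So some nonzero
$f$ vanishes, with its derivative, at $D$ chosen points of $(0,1)$. By Rolle's
Theorem, $f''=\sum\gamma_i/(x-\rho_i)$ has $m-2$ zeroes in $(0,1)$ other than
the chosen points. Its numerator is nonzero of degree at most $m-2$, and so has
no further roots. Thus every $\gamma_i$ is nonzero, as is the leading
coefficient $\sum\gamma_i\rho_i$. For the same reason, $f''\neq0$ at the chosen
points and $f$ has no other zero in $[0,1]$. We may assume $f\geq0$ there.

Hence $F(z):=f(z_1)+\cdots+f(z_d)$ has exactly $D^d$ zeroes in $[0,1]^d$, all of
them interior non-degenerate minima. Let $\ell_1,\ldots,\ell_{md}$ be the affine
functions $\gamma_i(z_j-\rho_i)$, and let $\ell_0$ be the nonzero constant
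$d\sum\gamma_i\rho_i$. Then $\sum_{i\geq0}\ell_i=0$, and
$F=\sum_{i\geq0}\ell_i\log|\ell_i|-L$ for some affine $L$. Let $\sigma_i$ be the
sign of $\ell_i$ on $(0,1)^d$, and define
\[ Y:=\Big\{p\in\R^{md+1}\ \Big|\ p_0=0,\ \sum p_i\ell_i=L\Big\},\qquad
g(p):=\sum\sigma_ie^{p_i}\quad(p\in Y). \]
The affine space $Y$ has dimension $n_0:=md-d-1\leq n$. Let $Y_0$ be its
direction space, and let $\cL$ be the span of the vectors
$\ell(z):=(\ell_i(z))_i$. Then $\cL^\perp=Y_0\oplus\R\one$, where
$\one:=(1,\ldots,1)$. Since $m\geq4$, no vector of $\cL$ has exactly two nonzero
entries, so the exponents of $g$ are distinct. Thus $g$ is an honest
$(n_0+k)$-sum on $Y$.

Write $\tau=\tau(p):=(\sigma_ie^{p_i})_i$. Then $g=\tau\cdot\one$ and
$dg(u)=\tau\cdot u$, so $p$ is a singular zero of $g$ if and only if
$\tau\in\cL$. By the signs of the entries, this means $\tau=\ell(z)/|\ell_0|$
for some $z\in(0,1)^d$. The corresponding $p$ lies in $Y$ exactly when
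$\sum\log|\ell_i(z)|\,\ell_i=L$, that is, when $F$ and $\nabla F$ vanish at $z$.
So $g$ has exactly $D^d$ singular zeroes.

These are non-degenerate critical points. Indeed, if $u\in Y_0$ lies in the
kernel of the Hessian then $(\tau_iu_i)_i\in\cL$. So
$u_i=t+d\ell_i(v)/\ell_i(z)$ for some $t\in\R$ and $v\in\R^d$. Then
$0=\sum u_i\,d\ell_i(v)=d^2F_z(v,v)$, whence $v=0$. Since $u_0=0$, we get $u=0$.

Next, suppose a sequence $p\to\infty$ in $Y$ has $g\to0$ and
$|p|\,|\nabla g|\to0$. Put $\Sigma:=\sum e^{p_i}\geq1$. Along a subsequence,
$\tau/\Sigma$ tends to a nonzero vector of $\cL$. By the signs of its entries,
this vector is $t\ell(z)$ with $t>0$ and $z\in[0,1]^d$. For any fixed
$p^*\in Y$ we have
\[ \sum_i\frac{\tau_i}{\Sigma}\log\frac{|\tau_i|}{\Sigma}=
\frac{\tau\cdot p^*+dg(p-p^*)-g\log\Sigma}{\Sigma}. \]
In the limit this reads $t\sum\ell_i(z)\log|\ell_i(z)|=tL(z)$. So $F(z)=0$, and
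$z$ is interior. Then all ratios $e^{p_i-p_0}$ have finite positive limits,
contradicting $p\to\infty$.

Therefore Theorem \ref{thm:morse} applies between the levels $\pm\eps$ for
small $\eps>0$, and gives $\dim H_*(\{g\leq\eps\},\{g\leq-\eps\})=D^d$. So for
one of the two sums $h=g\pm\eps$ we have $b_*(\{h\leq0\})\geq D^d/2>1$. As $0$ is
a regular value of $h$, the same holds for $\{h<0\}$. We conclude by
Proposition \ref{prop:mv} if $n=n_0$, and by Remark \ref{rem:pad} if $n>n_0$.
\qed

\subsection{The Proof of Part (b)}
To produce connected components we will use only positive $\ell_i$. Our
functions are then convex, and the oscillation must be a small perturbation of
a fixed convex function.

\begin{dfn}
An {\em entropy sum of length $r$} is a function
$\sum_{i=1}^r\ell_i\log\ell_i+\text{(affine)}$ on the polyhedron
$\{\ell_1,\ldots,\ell_r>0\}$, where the $\ell_i$ are affine and $\ell_i(0)>0$.
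We also set
\[ \Lambda(x):=(1+x)\log(1+x)-x,\qquad
A(x):=\tfrac23(1+x)^{3/2}-x-\tfrac23, \]
and let $T_D$ be the Chebyshev polynomial of degree $D$. \dia
\end{dfn}

\noindent
Entropy sums are convex. Positive multiples keep the length, and lengths add
under sums. The function $A$ is chosen for two properties:
\begin{gather}
A(2u+u^2)=u^2+\tfrac23u^3\quad\text{and}\quad A'(2u+u^2)=u\qquad(u>-1),
\label{eq:cubic}\\
A''(x)=\frac1{2\pi}\int_0^\pi\frac{d\vartheta}{1+x\sin^2(\vartheta/2)}.
\label{eq:int}
\end{gather}
Below, $\delta\to0^+$, and all estimates involving $X$ are uniform for $X$ in
any bounded set.

\begin{lemma}\label{lem:gauss}
Let $E\geq2$ be an integer, and let $\phi(x,\delta)$ be analytic near $(0,0)$
with $\phi(x,0)=A(x)$. Then for small $\delta$ there are univariate entropy sums
$B_\delta$ of length $\lfloor E/2\rfloor$ with
$B_\delta(x)=\phi(x,\delta)+O(x^{E+1})$, uniformly in $\delta$.
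\end{lemma}

\noindent{\bf Proof:} Let $r:=\lfloor E/2\rfloor$. Gauss--Chebyshev quadrature
applied to (\ref{eq:int}) gives
$A''(x)=\sum_{i=1}^r\gamma_i/(1+\rho_ix)+O(x^{2r})$, with $\gamma_i=\frac1{2r}$
and $\rho_i=\sin^2\frac{(2i-1)\pi}{4r}$. At this point the map
$(\gamma,\rho)\mapsto(\sum_i\gamma_i\rho_i^l)_{0\leq l<2r}$ has invertible
Jacobian, namely a confluent Vandermonde matrix with rescaled columns. So for
small $\delta$ the same expansion holds for $\partial_x^2\phi$, with nearby
positive $\gamma_i$ and $\rho_i$. Take
$B_\delta:=\sum\gamma_i\rho_i^{-2}\Lambda(\rho_ix)$ plus a suitable affine
function. The error is $O(x^{2r+2})$, and $2r+2\geq E+1$. \qed

\begin{lemma}\label{lem:min}
Let $E\geq3$, let $P$ and $Q$ be polynomials, and let $h_\delta$ be convex
functions with $h_\delta(\delta X)=A(\delta X)-\delta^E(P(X)+o(1))$. Let
$\kappa=\kappa_{\delta,X}$ be convex on a fixed neighborhood of $0$, and suppose
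$\kappa+A$ has a critical point $y_0=\delta Q(X)+O(\delta^2)$. Then
$\kappa+h_\delta$ attains its minimum at a point $y_0+o(\delta)$, and
\[ \min(\kappa+h_\delta)=(\kappa+A)(y_0)-\delta^E\big(P(Q(X))+o(1)\big). \]
\end{lemma}

\noindent{\bf Proof:} Since $A''(0)=\frac12$, on the interval
$|y-y_0|\leq\delta$ we have
$(\kappa+A)(y)\geq(\kappa+A)(y_0)+\frac15(y-y_0)^2$ and
$h_\delta-A=O(\delta^E)$. So a minimizer $y_1$ of $\kappa+h_\delta$ on this
interval satisfies $y_1-y_0=O(\delta^{E/2})=o(\delta)$. It is thus interior, and
by convexity it is a global minimizer. Evaluating at $y_1$ gives the lower
estimate, and evaluating at $y_0$ gives the upper one. \qed

\medskip
We now show that each new variable can compose the perturbation with $T_D$,
while the length stays linear in $D$.

\begin{prop}\label{prop:chain}
Fix $D\geq2$ and $j\geq1$, and put $E_j:=(3D-1)j$. For small $\delta$ there are
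entropy sums $G_\delta(z_1,\ldots,z_j)$ of length at most
$\sum_{i=1}^j(D+E_i/2)$, with the gradients of their $\ell_i$ spanning $\R^j$,
such that $h_\delta(x):=\inf G_\delta(x,z_2,\ldots,z_j)$ satisfies
\[ h_\delta(\delta X)=A(\delta X)-\delta^{E_j}\big(T_{D^j}(X)+o(1)\big). \]
Moreover, the infimum is attained at these points.
\end{prop}

\noindent{\bf Proof:} For $j=1$, apply Lemma \ref{lem:gauss} to
$A(x)-\delta^{E_1}T_D(x/\delta)$ with $E=E_1$. Now suppose $G_\delta$ has been
constructed for $j$, and note that $h_\delta$ is convex. Solving a Vandermonde
system gives $\gamma_0,\ldots,\gamma_D$, polynomial in $\delta$, with
\begin{equation}\label{eq:chi}
\gamma_0+\sum_{i=1}^D\gamma_i\log(1+ix)=-\tfrac12\delta^DT_D(x/\delta)+O(x^{D+1}).
\end{equation}
Consider the entropy sum
\[ J(x,y):=\delta^{2D-1}\gamma_0y+\sum_{i=1}^D
\Lambda\big(ix+\delta^{2D-1}\gamma_iy\big). \]
We look for a critical point of $y\mapsto J(x,y)+\delta^{3D-2}A(y)$ of the form
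$y=2u+u^2$, with $u=\delta^{1-D}v>-1$. Put
$\psi:=\delta^{2D-1}y=2\delta^Dv+\delta v^2$. By (\ref{eq:cubic}), the critical
point equation and the critical value are
\begin{gather}
v+\gamma_0+\sum_{i=1}^D\gamma_i\log(1+ix+\gamma_i\psi)=0,\label{eq:crit}\\
V:=\gamma_0\psi+\sum_{i=1}^D\Lambda(ix+\gamma_i\psi)+\delta^Dv^2
+\tfrac23\delta v^3.\notag
\end{gather}
No negative power of $\delta$ appears here. At $\delta=0$ we have
$\gamma_0=\psi=0$. So by the Implicit Function Theorem, (\ref{eq:crit}) defines
analytic functions $v(x,\delta)$ and $V(x,\delta)$ near $(0,0)$, with
$v(0,0)=0$.

Now let $x=\delta X$. Since $\psi=O(\delta|v|)$, equations (\ref{eq:chi}) and
(\ref{eq:crit}) give $v=\frac12\delta^DT_D(X)+O(\delta^{D+1})$. Hence $u>-1$, and
we do obtain a critical point $y_0=\delta T_D(X)+O(\delta^2)$. Lemma
\ref{lem:min}, with $\kappa=\delta^{2-3D}J(x,\cdot)$, together with the identity
$T_{D^j}\circ T_D=T_{D^{j+1}}$, gives
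\[ \min_y\big(J(x,y)+\delta^{3D-2}h_\delta(y)\big)=
V(x,\delta)-\delta^{3D-2+E_j}\big(T_{D^{j+1}}(X)+o(1)\big). \]
Let $B_\delta$ come from Lemma \ref{lem:gauss}, applied to
$A(x)-\delta V(x,\delta)$ with $E=E_{j+1}$. Then
\[ B_\delta(x)+\delta J(x,z_1)+\delta^{3D-1}G_\delta(z_1,\ldots,z_j) \]
has all the required properties in the $j+1$ variables $x,z_1,\ldots,z_j$. \qed

\pf{Proof of Part (b):} Put $j:=k-3$, $D:=\lfloor n/k^2\rfloor$, and $M:=D^j$.
Write the function from Proposition \ref{prop:chain} as
$G_\delta=\sum_{i=1}^r(\ell_i\log\ell_i-\ell_i)-L$, with $L$ affine. Here
$r\leq D\left(j+\frac34j(j+1)\right)<k^2D\leq n$. Define
\begin{gather*}
Y:=\Big\{(p,s,t)\in\R^r\times\R\times\R\ \Big|\ t+\sum p_i\ell_i=L+sz_1
\text{ identically in }z\Big\},\\
\Psi:=\sum_{i=1}^re^{p_i}+t-s^2-s^3/3\quad\text{on }Y.
\end{gather*}
The affine space $Y$ has dimension $n_0:=r+1-j<n$. The inequality
$e^p\geq p\ell-\ell\log\ell+\ell$ shows that
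$t+\sum e^{p_i}\geq sz_1-G_\delta(z)$ on $Y$, for every $z$ in the domain of
$G_\delta$. If $z$ maximizes the right-hand side, then $p_i=\log\ell_i(z)$
defines a point of $Y$ with the given $s$, and equality holds there.

For $s=\delta X/2$, the function $A(y)-sy$ has the critical point
$2s+s^2=\delta X+O(\delta^2)$, with value $-s^2-s^3/3$, by (\ref{eq:cubic}). By
Lemma \ref{lem:min}, a maximizer $z$ therefore exists, and
\[ \min\{\Psi\mid s=\delta X/2\}=\delta^{E_j}\big(T_M(X)+o(1)\big). \]
Fix a small $\delta$. At $s_i:=\frac\delta2\cos(i\pi/M)$, for $0\leq i\leq M$,
this minimum has sign $(-1)^i$. For odd $i<M$ let
\[ Q_i:=\{(p,s,t)\in Y\mid\Psi\leq1,\ s_{i+1}\leq s\leq s_{i-1}\}. \]
These sets are compact, because $t=L(0)-\sum p_l\ell_l(0)$ on $Y$ and
$e^p-p\ell_l(0)\to\infty$ as $|p|\to\infty$. Their interiors are disjoint. The
function $\Psi$ is positive on the boundary of each and negative somewhere
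inside. So any continuous $g$ that is close enough to $\Psi$ on $\bigcup Q_i$
has at least $\lfloor M/2\rfloor$ components in $\{g<0\}$.

It remains to approximate $\Psi$ by an exponential sum. With
$\varphi(u):=e^{us-u^3t/2}$ we have
$t-s^2-s^3/3=-\varphi''(0)-\varphi'''(0)/3$. Replace these two derivatives by
forward difference quotients at the nodes $0,\eps,2\eps,3\eps$. As $\eps\to0$,
the resulting function $g$ tends to $\Psi$ uniformly on compact sets. It has
$r+4=n_0+k$ exponential terms, and for small $\eps$ the four new coefficients
alternate in sign. Its exponents include $0$ and span the linear forms on the
direction space of $Y$, and a small perturbation makes them distinct. So $g$ is
an honest $(n_0+k)$-sum with exactly two negative coefficients, and Remark
\ref{rem:pad} completes the proof. \qed

\end{document}
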